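\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\nG}{\nabla_{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Hadamard Type Asymptotics for Neumann Eigenvalues\\ under Arbitrary Perturbations of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper determines the leading term in the variation of the Neumann eigenvalues of a Lipschitz domain that is changed in an arbitrary way within distance $d$ of its boundary. The perturbed sets need no regularity, periodicity or control of topology. The only assumption is that the eigenvalues converge. We prove that the rate is then $O(d)$ and that, along a subsequence, the leading term is a boundary integral determined by a function $h$ and a tangential tensor $A\le hI$. The pairs $(h,A)$ that occur are characterized completely. Hadamard's formula is the case $A=hI$, and for uniformly Lipschitz displacements $f$ it holds if and only if $\|f\|^2_{H^{1/2}}=o(d)$. For smooth domains we also classify the leading terms at the natural scale of the perturbation, however small this is. There, a term containing the second normal derivative of the eigenfunctions appears.
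\end{abstract}

\section{Introduction}

The purpose of this paper is to find all first-order laws by which the eigenvalues of the Neumann Laplacian can respond to a small change of the boundary. Suppose first that a smooth boundary is moved the distance $d\,h$ along the outer normal, where $h$ is smooth. By a formula going back to Rayleigh and Hadamard (see Henrot~\cite{Henrot}), a simple eigenvalue $\La$ with normalized eigenfunction $\vp$ then changes by
\begin{equation}\label{eq:had}
d\int_{\partial\Om}h\bigl(|\nabla\vp|^2-\La\vp^2\bigr)\,dS+o(d).
\end{equation}

Kozlov and Thim~\cite{KT} proved this for $C^{1,\alpha}$ domains and displacements of slope $O(d^\alpha)$. Thim~\cite{Thim} allowed slope $o(1)$ and gave a version for $C^1$ domains; see~\cite{KT2} for the Dirichlet problem. For uniformly Lipschitz perturbations, \cite{KT} contains the bound $O(d)$, an expression for the leading term involving the resolvent of the perturbed domain, and a periodic example in which~\eqref{eq:had} fails. Stability estimates in other classes of rough domains were obtained by Burenkov and Davies~\cite{BD} and by Lemenant, Milakis and Spinolo~\cite{LMS}. These works leave open what replaces~\eqref{eq:had} in general, and exactly when it is valid. We answer both questions.

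Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$. For any bounded open set $G$, let $\La_1(G)\le\La_2(G)\le\cdots$ be the min-max values of $\int_G|\nabla u|^2/\int_Gu^2$ on $H^1(G)$. Those below the essential spectrum are the eigenvalues of the weak form of
\[
-\Delta u=\La u\ \text{ in }G,\qquad \partial_\nu u=0\ \text{ on }\partial G .
\]
Fix a smooth compactly supported vector field $Z$ with $\sigma:=Z\cdot\nu\ge c>0$ almost everywhere on $\Gamma$, and let $\Phi_t$ be its flow. The points near $\Gamma$ have coordinates $(p,t)$, given by $x=\Phi_t(p)$ with $p\in\Gamma$, and $|t|$ is comparable to $\dist(x,\Gamma)$. We put $U_d=\{|t|\le d\}$. If $\Gamma$ is smooth, we choose $Z$ so that $t$ is the signed distance and $\sigma=1$. For a small continuous function $f$ on $\Gamma$, we write $\{t<f\}$ for the domain obtained from $\Om$ by moving its boundary to $t=f(p)$.

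We consider arbitrary open sets $\Om_j$ such that
\begin{gather}
\Om_j\,\triangle\,\Om\subset U_{d_j},\qquad 0<d_j\to0,\label{eq:H1}\\
\La_k(\Om_j)\to\La_k(\Om)\quad\text{for every }k.\label{eq:H2}
\end{gather}
These sets may have cracks, cusps, fractal boundaries and infinitely many holes or handles. Condition~\eqref{eq:H2} is plainly necessary for the expansions below. It does not follow from~\eqref{eq:H1}, as the room and passage of Courant and Hilbert~\cite{CH} show.

Throughout, $\La=\La_{m+1}(\Om)=\dots=\La_{m+J}(\Om)$ denotes an eigenvalue of multiplicity $J$, and $X$ is its eigenspace with the inner product $(\cdot,\cdot)$ of $L^2(\Om)$. The main result is the following.

\begin{theorem}\label{t:main}
{\rm(i)} Suppose that \eqref{eq:H1} and \eqref{eq:H2} hold. Then there are a subsequence, a function $h$ on $\Gamma$, and a measurable field $A$ of symmetric operators on the tangent planes of $\Gamma$, with
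\begin{equation}\label{eq:bounds}
-\sigma I\le A\le hI\le\sigma I\quad\text{almost everywhere},
\end{equation}
such that for every eigenvalue $\La$,
\begin{equation}\label{eq:main}
\La_{m+k}(\Om_j)-\La=d_j\kappa_k+o(d_j),\qquad k=1,\dots,J.
\end{equation}
Here $\kappa_1\le\dots\le\kappa_J$ are the eigenvalues of the problem
\begin{equation}\label{eq:mainform}
\kappa\,(\vp,\psi)=\int_\Gamma\bigl(A\nabla\vp\cdot\nabla\psi-\La h\,\vp\psi\bigr)\,dS\quad\text{for all }\psi\in X,
\end{equation}
where $\vp\in X$. The measure $h\,dS$ is the weak limit of $d_j^{-1}(1_{\Om_j}-1_\Om)\,dx$.

{\rm(ii)} Conversely, for every measurable pair $(h,A)$ satisfying \eqref{eq:bounds} and every sequence $d_j\to0$, there are Lipschitz functions $f_j$ with $|f_j|\le d_j$ such that \eqref{eq:main} holds for $\Om_j=\{t<f_j\}$ and every $\La$.
\end{theorem}

Thus convergence of the spectrum by itself forces the rate $O(d_j)$ and a local leading term, with the same coefficients for all eigenvalues. The mass sees the mean displacement $h$, while the energy sees an effective displacement $A$, which can be smaller and can depend on the direction. In particular, Hadamard's formula is always an upper bound.

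The next theorem identifies the case of equality in the class of perturbations studied in~\cite{KT}. For $\Om_j=\{t<f_j\}$, we say that \emph{Hadamard's formula holds} if, for every $\La$, the numbers $\La_{m+k}(\Om_j)-\La$ differ by $o(d_j)$ from the eigenvalues of the form $\int_\Gamma\sigma f_j(\nabla\vp\cdot\nabla\psi-\La\vp\psi)\,dS$ on $X$.

\begin{theorem}\label{t:crit}
Let $\Om_j=\{t<f_j\}$, where $|f_j|\le d_j\to0$ and the Lipschitz constants of the $f_j$ are bounded. Then Hadamard's formula holds if and only if
\[
\|f_j\|^2_{H^{1/2}(\Gamma)}=o(d_j).
\]
\end{theorem}

Since $\|f\|^2_{H^{1/2}}\le C\|f\|_{L^2}\|f\|_{H^1}$, it is sufficient that the gradients of $f_j$ tend to zero in measure. No smoothness of $\Om$ is required.

A perturbation may be much weaker than its width $d_j$ suggests, and then all $\kappa_k$ vanish. If $\Gamma$ is smooth, the leading term can be found at the correct scale. Let $\chi$ be a smooth cutoff function supported in the collar and equal to $1$ near $\Gamma$, and put
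\[
Y_0=\chi\,t\nabla t,\qquad Y_i=\chi\,\bigl(e_i-(e_i\cdot\nabla t)\nabla t\bigr),\quad i=1,\dots,n.
\]
These fields are tangent to $\Gamma$. Define $W_j^i\in H^1(\Om_j)$ by
\begin{equation}\label{eq:W}
\int_{\Om_j}(\nabla W_j^i\cdot\nabla v+W_j^iv)\,dx=\int_{\Om_j}\dv(vY_i)\,dx\quad\text{for all }v\in H^1(\Om_j).
\end{equation}
Formally, the Neumann datum of $W_j^i$ is the flux of $Y_i$ through $\partial\Om_j$. We measure the size of the perturbation by
\[
\eps_j=|\Om_j\,\triangle\,\Om|+\sum_{i=0}^n\|W_j^i\|^2_{H^1(\Om_j)} .
\]

\begin{theorem}\label{t:smooth}
Let $\Gamma$ be of class $C^\infty$, and put $D\vp=(\partial_\nu^2\vp,\nabla\vp)\in\R^{n+1}$ on $\Gamma$.

{\rm(i)} Suppose that \eqref{eq:H1} and \eqref{eq:H2} hold. Then $\eps_j=O(d_j)$. Let $0<\delta_j\to0$ satisfy $\eps_j=O(\delta_j)$. There are a subsequence, a finite signed measure $\theta$ on $\Gamma$, and a finite measure $\mathcal M$ on $\Gamma$ with values in the nonnegative symmetric matrices of order $n+1$, such that for every $\La$,
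\begin{equation}\label{eq:smooth}
\La_{m+k}(\Om_j)-\La=\delta_j\kappa_k+o(\delta_j),\qquad k=1,\dots,J.
\end{equation}
Here $\kappa_1\le\dots\le\kappa_J$ are the eigenvalues on $X$ of the form
\[
\int_\Gamma(\nabla\vp\cdot\nabla\psi-\La\vp\psi)\,d\theta-\int_\Gamma D\vp\cdot d\mathcal M\,D\psi .
\]

{\rm(ii)} Conversely, for every such pair $(\theta,\mathcal M)$ and every $\delta_j\to0$, there are domains satisfying \eqref{eq:H1}, \eqref{eq:H2}, $\eps_j=O(\delta_j)$ and \eqref{eq:smooth}.
\end{theorem}

On $\Gamma$ we have $\partial_\nu^2\vp=-\Delta_\Gamma\vp-\La\vp$, so the effective boundary operator can be of fourth order. This term is produced by cracks that are nearly parallel to the boundary.

The proofs use several known ideas. Expressing the shift of an eigenvalue through a corrector is the method of~\cite{KT}. It was used for small holes by Felli, Liverani and Ognibene~\cite{FLO}, and Theorem~\ref{t:abs} below is a variant of the abstract results in~\cite{KT,BORS}. The description of~\eqref{eq:H2} as a condition of non-concentration is essentially that of Arrieta and Carvalho~\cite{AC}. Obtaining a polarization tensor by compactness is an idea of Capdeboscq and Vogelius~\cite{CV}, who treated interior inclusions of finite contrast. The grooves in Section~\ref{s:grooves} adapt the laminates of homogenization theory~\cite{Tartar}. The main point here is that~\eqref{eq:H2} can replace all geometric information about $\Om_j$, because it makes the correctors local.

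Only the Laplacian is treated, and no rate is claimed for the remainders. The Lipschitz constants in Theorem~\ref{t:main}(ii) are in general unbounded, and we do not determine the pairs $(h,A)$ attainable with a prescribed Lipschitz constant. Two further results are given in Section~\ref{s:mainlip}: a linear stability estimate that needs only one spectral gap (Corollary~\ref{c:linear}), and the exact range of the first-order variation (Corollary~\ref{c:range}).

\section{Abstract Setting: A Cluster of Eigenvalues}\label{s:abs}

Let $\mathcal L$ be a nonnegative self-adjoint operator in a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $a$ be its form and $V$ the form domain, with inner product $\ip uv=a(u,v)+(u,v)$ and norm $\|\cdot\|$. Fix $\La\ge0$ and put $q(u,v)=a(u,v)-\La(u,v)$.

Given $\vp_1,\dots,\vp_J\in V$, define the \emph{correctors} $\Psi_i\in V$ by
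\begin{equation}\label{eq:corr}
\ip{\Psi_i}v=q(\vp_i,v)\quad\text{for all }v\in V.
\end{equation}
We use the two quantities
\[
\eps=\max_{i,k}\bigl(|(\vp_i,\vp_k)-\delta_{ik}|+|q(\vp_i,\vp_k)|+\|\Psi_i\|^2\bigr),\qquad \rho=\max_i|\Psi_i|^2\le\eps .
\]

\begin{theorem}\label{t:abs}
Suppose that the spectral subspace of $\mathcal L$ for $(\La-g,\La+g)$ has dimension $J$, and let $\lambda_1\le\dots\le\lambda_J$ be the eigenvalues in this interval. If $\eps$ is sufficiently small, then
\[
\lambda_k=\La+\tau_k+O(\rho+\eps^{3/2}),\qquad k=1,\dots,J,
\]
where $\tau_1\le\dots\le\tau_J$ are the eigenvalues of the matrix
\begin{equation}\label{eq:b}
b_{ik}=q(\vp_i,\vp_k)-\ip{\Psi_i}{\Psi_k}.
\end{equation}
The constants depend only on $\La$, $g$ and $J$.
\end{theorem}

\section{Proof of Theorem~\ref{t:abs}}

Put $u_i=\vp_i-\Psi_i$. By~\eqref{eq:corr}, $q(u_i,v)=(1+\La)(\Psi_i,v)$ for all $v\in V$. Thus $u_i$ belongs to the domain of $\mathcal L$, and
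\begin{equation}\label{eq:quasi}
(\mathcal L-\La)u_i=(1+\La)\Psi_i .
\end{equation}
Expanding and using~\eqref{eq:corr} again, we find that
\[
q(u_i,u_k)=b_{ik}-(1+\La)(\Psi_i,\Psi_k)=b_{ik}+O(\rho).
\]
Let $P$ be the spectral projector for $(\La-g,\La+g)$ and let $Q=I-P$. From~\eqref{eq:quasi} we get $|Qu_i|=O(\rho^{1/2})$ and $q(Qu_i,Qu_k)=(1+\La)(\Psi_i,Qu_k)=O(\rho)$. Hence
\[
q(Pu_i,Pu_k)=b_{ik}+O(\rho),\qquad (Pu_i,Pu_k)=\delta_{ik}+O(\eps^{1/2}).
\]
For small $\eps$ the vectors $Pu_i$ form a basis of the range of $P$. The numbers $\lambda_k-\La$ are then the eigenvalues of the first of these matrices relative to the second. Since $b_{ik}=O(\eps)$, the theorem follows. \qed

\section{Applications to the Neumann Problem}

We now assume~\eqref{eq:H1} and take for $\mathcal L$ the Neumann Laplacian in $\Om_j$. The inner product and norm of $H^1(\Om_j)$ are denoted by $\ip\cdot\cdot_j$ and $\|\cdot\|_j$, and
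\[
q_j(u,v)=\int_{\Om_j}(\nabla u\cdot\nabla v-\La uv)\,dx .
\]
We often write $d$ for $d_j$. A sequence of linear functionals on $H^1(\Om_j)$ is called \emph{negligible} if their norms are $o(d^{1/2})$.

\subsection{Coordinates Near a Lipschitz Boundary}

Locally, $\Om=\{x_n<\gamma(x')\}$ with $\gamma$ Lipschitz. Patching the directions $e_n$ by a partition of unity shows that a field $Z$ exists. For any such field, the function $x_n-\gamma(x')$ increases at a definite rate along the trajectories near $\Gamma$. Therefore $(p,t)\mapsto\Phi_t(p)$ is a bi-Lipschitz map of $\Gamma\times(-t_0,t_0)$ onto a neighborhood of $\Gamma$, in which $\Om$ is given by $t<0$. Its differential is $(\xi,s)\mapsto D\Phi_t(p)(\xi+sZ(p))$, where $D\Phi_t=I+O(t)$. Consequently,
\begin{equation}\label{eq:coord}
\begin{gathered}
dx=(\sigma+O(t))\,dS\,dt,\\
\nabla v=\nG v+\sigma^{-1}(\partial_tv-Z\cdot\nG v)\,\nu+O(|t|\,|\nabla v|).
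\end{gathered}
\end{equation}
Here $\nG$ is the gradient with respect to $p$, and $\sigma$, $Z$, $\nu$ are evaluated at $p$. Functions and vector fields on $\Gamma$ are extended to the collar so as to be independent of $t$.

Let $\mathcal T$ be the Hilbert space of square integrable tangent fields on $\Gamma$. We call $F\in\mathcal T$ a \emph{coordinate field} if, in some bi-Lipschitz chart $y=(y_1,\dots,y_{n-1})$ of $\Gamma$,
\begin{equation}\label{eq:cf}
\sigma\,(F\cdot\nG v)\,dS=c(y)\,\partial_{y_l}v\,dy\quad\text{for all }v,
\end{equation}
where $c$ is smooth and compactly supported in the chart. Such fields span a dense subspace of $\mathcal T$.

Finally, let $T_j$ map $(p,t)$ to $(p,t/2-d)$ for $-2d<t<0$, and let it be the identity in the rest of $\Om$. The maps $T_j\colon\Om\to\Om\setminus U_d\subset\Om_j$ are uniformly bi-Lipschitz. Hence $\|v\circ T_j\|_{H^1(\Om)}\le C\|v\|_j$, and $v\circ T_j=v$ outside $U_{2d}$. This takes the place of an extension operator for $\Om_j$, which need not exist.

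\subsection{Boundary Values and Extension of Eigenfunctions}

We use the following known result. Suppose that $u\in H^1(\Om)$ is a weak solution of $-\Delta u=f$, $\partial_\nu u=0$, with $f$ bounded. Then the non-tangential maximal function of $\nabla u$ belongs to $L^2(\Gamma)$, the trace of $u$ belongs to $H^1(\Gamma)$, and $\nabla u$ converges non-tangentially almost everywhere to the tangential gradient of the trace. After subtraction of the Newtonian potential of $f$, which is of class $C^1$, this is the theorem of Jerison and Kenig~\cite{JK}; see also Verchota~\cite{V}.

Eigenfunctions are bounded, by Moser iteration, so the result applies to them. In particular, $\nabla\vp|_\Gamma\in\mathcal T$ and~\eqref{eq:mainform} is meaningful.

\begin{lemma}\label{l:ext}
There is a linear extension $X\to H^1(\R^n)$ such that $\vp(\cdot,t)\to\vp|_\Gamma$ and $\nabla\vp(\cdot,t)\to\nabla\vp|_\Gamma$ in $L^2(\Gamma)$ as $t\to0$ from either side.
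\end{lemma}

\begin{proof}
The trajectories of $Z$ are non-tangential, so for $t<0$ this follows by dominated convergence. For small $t>0$ put $\vp(p,t)=3\vp(p,-t)-2\vp(p,-2t)$, and cut off away from $\Gamma$. Then $\vp$, $\nG\vp$ and $\partial_t\vp$ have the same $L^2(\Gamma)$ limits from both sides. Now use~\eqref{eq:coord}.
\end{proof}

Except in Section~\ref{s:smooth}, eigenfunctions are always extended in this way.

\subsection{Consequences of Spectral Convergence}

Suppose that $\|v_j\|_j$ is bounded. Along a subsequence, $v_j\circ T_j$ converges to some $v$ weakly in $H^1(\Om)$ and strongly in $L^2(\Om)$. Extend all functions and gradients by zero. Since $|U_{2d}|\to0$,
\begin{equation}\label{eq:weak}
v_j\rightharpoonup v\quad\text{and}\quad\nabla v_j\rightharpoonup\nabla v\quad\text{in }L^2(\R^n).
\end{equation}
Put
\[
\eta_j=\sup\bigl\{\|v\|_{L^2(\Om_j\cap U_{2d})}:\ \|v\|_j\le1\bigr\}.
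\]
If $\eta_j\to0$, the first convergence in~\eqref{eq:weak} is strong.

\begin{lemma}\label{l:stab}
Condition \eqref{eq:H2} holds if and only if $\eta_j\to0$. In particular, it holds if $\Om_j=\{t<f_j\}$ with $f_j$ continuous and $|f_j|\le d_j$.
\end{lemma}

\begin{proof}
Extended eigenfunctions, used as trial functions, show that $\limsup\La_k(\Om_j)\le\La_k(\Om)$. Suppose that $\eta_j\to0$, and choose $L^2$-orthonormal bases of almost optimal $k$-dimensional subspaces of $H^1(\Om_j)$. Their limits are orthonormal, so lower semicontinuity gives $\liminf\La_k(\Om_j)\ge\La_k(\Om)$.

Suppose instead that, along a subsequence, there are $v_j$ with $\|v_j\|_j\le1$ and $\|v_j\|_{L^2(\Om_j\cap U_{2d})}\ge c>0$. Subtract an $H^1(\R^n)$ extension of the limit $v$ and normalize. We may then assume that $\|v_j\|_{L^2}=1$, that $\|\nabla v_j\|^2_{L^2}\le C$, and that~\eqref{eq:weak} holds with $v=0$. Choose $k$ with $C\le\La_{k-1}(\Om)<\La_k(\Om)$. The functions $v_j$ are asymptotically orthogonal to the first $k-1$ eigenfunctions of $\Om$, both in $L^2$ and in energy. Hence $\limsup\La_k(\Om_j)\le\La_{k-1}(\Om)$ along the subsequence, and~\eqref{eq:H2} fails.

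If $\Om_j=\{t<f_j\}$, the one-dimensional Sobolev inequality on the trajectories of $Z$ gives $\eta_j^2=O(d)$.
\end{proof}

\begin{lemma}\label{l:loc}
Assume \eqref{eq:H2}. Suppose that $\|z_j\|_j$ is bounded and that $\ip{z_j}\zeta_j\to0$ for every $\zeta\in C_c^\infty(\R^n)$. Then $\|z_j\|_{L^2(\Om_j)}\to0$, and for every bounded Lipschitz function $a$,
\[
\sup_{\|v\|_j\le1}\bigl|\ip{z_j}{av}_j-\ip{az_j}v_j\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Every limit of $z_j$ in the sense of~\eqref{eq:weak} is orthogonal to all smooth functions in $H^1(\Om)$, and is therefore zero. Thus $z_j\to0$ strongly and $\nabla z_j\rightharpoonup0$ weakly in $L^2(\R^n)$. If $\|v_j\|_j\le1$, then
\[
\ip{z_j}{av_j}_j-\ip{az_j}{v_j}_j=\int_{\Om_j}\nabla a\cdot(v_j\nabla z_j-z_j\nabla v_j)\,dx .
\]
This tends to zero because $(v_j)$ is precompact in $L^2(\R^n)$.
\end{proof}

\subsection{Determination of the Correctors}

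For $F\in\mathcal T$, define the functional $\ell_j^F$ and the function $w_j^F\in H^1(\Om_j)$ by
\[
\ip{w_j^F}v_j=\ell_j^F(v)=\int_{\Om_j\cap U_d}F\cdot\nabla v\,dx,\qquad v\in H^1(\Om_j),
\]
and put $B_j(F,G)=d^{-1}\ip{w_j^F}{w_j^G}_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Bbound}
0\le B_j(F,F)\le d^{-1}\int_{\Om_j\cap U_d}|F|^2\,dx\le C\|F\|^2_{L^2(\Gamma)} .
\end{equation}
A layer that is completely filled does not contribute to such a functional.

\begin{lemma}\label{l:full}
Let $F\in\mathcal T$ and $S_j=\{s'd<t<s''d\}$, where $s'<s''$ are fixed. If $v_j\in H^1(S_j)$, $\|\nabla v_j\|_{L^2(S_j)}=O(1)$ and $\|v_j\|_{L^2(S_j)}\to0$, then $\int_{S_j}F\cdot\nabla v_j\,dx=o(d^{1/2})$.
\end{lemma}

\begin{proof}
The integral is bounded by $Cd^{1/2}\|F\|_{L^2(\Gamma)}$, so we may assume that $F$ is a coordinate field. By~\eqref{eq:coord} and~\eqref{eq:cf}, the integral equals
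\[
\iint c\,\partial_{y_l}v_j\,dy\,dt+O(d^{3/2})=-\iint v_j\,\partial_{y_l}c\,dy\,dt+O(d^{3/2})=o(d^{1/2}).\qedhere
\]
\end{proof}

Let $\Psi_j^\vp$ be the corrector of $\vp\in X$, so that $\ip{\Psi_j^\vp}v_j=q_j(\vp,v)$.

\begin{lemma}\label{l:res}
We have $\|\Psi_j^\vp\|_j=O(d^{1/2})$. If \eqref{eq:H2} holds and $F=\nabla\vp|_\Gamma$, then $\|\Psi_j^\vp-w_j^F\|_j=o(d^{1/2})$.
\end{lemma}

\begin{proof}
Let $\|v\|_j\le1$ and $\tilde v=v\circ T_j$. Subtract from $q_j(\vp,v)$ the equation for $\vp$ in $\Om$, tested with $\tilde v$. The integrands agree outside $U_{2d}$, so
\[
q_j(\vp,v)=\int_{\Om_j\cap U_{2d}}(\nabla\vp\cdot\nabla v-\La\vp v)\,dx-\int_{\Om\cap U_{2d}}(\nabla\vp\cdot\nabla\tilde v-\La\vp\tilde v)\,dx .
\]
By Lemma~\ref{l:ext}, the norms of $\vp$ and $\nabla\vp$ in $L^2(U_{2d})$ are $O(d^{1/2})$. This proves the first assertion. Moreover, the terms containing $\La$ are $O(d^{1/2}\eta_j)$, and $\|\nabla\vp-F\|_{L^2(U_{2d})}=o(d^{1/2})$. Under~\eqref{eq:H2} we therefore have, uniformly in $v$,
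\[
q_j(\vp,v)=\ell_j^F(v)+\int_{-2d<t<-d}F\cdot\nabla v\,dx-\int_{-2d<t<0}F\cdot\nabla\tilde v\,dx+o(d^{1/2}).
\]
The last two integrals are negligible by Lemmas~\ref{l:stab} and~\ref{l:full}.
\end{proof}

\begin{lemma}\label{l:M}
Assume \eqref{eq:H2}. Then $\|w_j^F\|_{L^2(\Om_j)}=o(d^{1/2})$ for every $F\in\mathcal T$. Moreover, there is a bounded measurable field $M\ge0$ of symmetric operators on the tangent planes such that, along a subsequence,
\begin{equation}\label{eq:M}
B_j(F,G)\to\int_\Gamma MF\cdot G\,dS\quad\text{for all }F,G\in\mathcal T .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\zeta$ we have $\ell_j^F(\zeta)=O(d)$. Hence Lemma~\ref{l:loc} applies to $d^{-1/2}w_j^F$ and gives the first assertion.

By~\eqref{eq:Bbound} and the separability of $\mathcal T$, a subsequence of the forms $B_j$ converges pointwise to the form of a bounded nonnegative operator $\mathbf M$ on $\mathcal T$. Let $a$ be Lipschitz on $\Gamma$. Extend it to the collar and cut it off away from $\Gamma$. Since $w_j^F$ and $w_j^G$ are $o(d^{1/2})$ in $L^2$,
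\[
\begin{aligned}
d\,B_j(aF,G)&=\ell_j^{aF}(w_j^G)=\ell_j^F(aw_j^G)+o(d)\\
&=\ip{w_j^F}{aw_j^G}_j+o(d)=\int_{\Om_j}a\,\nabla w_j^F\cdot\nabla w_j^G\,dx+o(d).
\end{aligned}
\]
The last integral is symmetric in $F$ and $G$. Thus $\mathbf M$ commutes with multiplication by Lipschitz functions, and hence by all bounded functions. If $E_1,\dots,E_{n-1}$ is a measurable orthonormal tangent frame, it follows that $\mathbf M(\sum a_iE_i)=\sum a_i\mathbf ME_i$. So $\mathbf M$ is multiplication by a field $M$, which is bounded, symmetric and nonnegative because $\mathbf M$ is.
\end{proof}

\subsection{Asymptotics for Lipschitz Domains}\label{s:mainlip}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(i)}]
Let $h_j\,dS$ be the image of the measure $d^{-1}(1_{\Om_j}-1_\Om)\,dx$ under $(p,t)\mapsto p$. By~\eqref{eq:coord}, $|h_j|\le\sigma+O(d)$. Pass to a subsequence along which $h_j\to h$ weak-$*$ in $L^\infty(\Gamma)$ and~\eqref{eq:M} holds. The middle term in~\eqref{eq:Bbound} tends to $\int_\Gamma(h+\sigma)|F|^2\,dS$. Therefore
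\[
|h|\le\sigma,\qquad 0\le M\le(h+\sigma)I,
\]
and $A=hI-M$ satisfies~\eqref{eq:bounds}.

Let $\vp,\psi\in X$. Since $\int_\Om(\nabla\vp\cdot\nabla\psi-\La\vp\psi)\,dx=0$, Lemma~\ref{l:ext} gives
\[
q_j(\vp,\psi)=d\int_\Gamma h\,(\nabla\vp\cdot\nabla\psi-\La\vp\psi)\,dS+o(d),
\]
and also $\int_{\Om_j}\vp\psi\,dx=(\vp,\psi)+O(d)$. By Lemmas~\ref{l:res} and~\ref{l:M},
\[
\ip{\Psi_j^\vp}{\Psi_j^\psi}_j=d\int_\Gamma M\nabla\vp\cdot\nabla\psi\,dS+o(d),\qquad\|\Psi_j^\vp\|^2_{L^2(\Om_j)}=o(d).
\]
Apply Theorem~\ref{t:abs} to an orthonormal basis of $X$. By~\eqref{eq:H2} and the min-max principle, its spectral hypothesis holds for a fixed small $g$ and all large $j$, with $\lambda_k=\La_{m+k}(\Om_j)$. We have shown that $\eps=O(d)$, that $\rho=o(d)$, and that $d^{-1}b_{ik}$ converges to the matrix of~\eqref{eq:mainform}. This proves~\eqref{eq:main}.
\end{proof}

For the linear estimate alone, one gap is enough.

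\begin{corollary}\label{c:linear}
Suppose that $\La_N(\Om)<\La_{N+1}(\Om)$, and let $g>0$. There are $C$ and $d_0>0$ with the following property. If $G$ is open, $G\,\triangle\,\Om\subset U_d$ with $d\le d_0$, and $\La_{N+1}(G)\ge\La_N(\Om)+g$, then
\[
|\La_k(G)-\La_k(\Om)|\le Cd,\qquad k=1,\dots,N .
\]
\end{corollary}

\begin{proof}
It suffices to prove the bound $O(d_j)$ along any sequence $\Om_j$ of such sets with $d_j\to0$. Let $\La\le\La_N(\Om)$ have multiplicity $J$. Lemma~\ref{l:ext} and the first part of Lemma~\ref{l:res}, which do not use~\eqref{eq:H2}, give $\eps=O(d)$. By~\eqref{eq:quasi}, the spectral subspace for any fixed neighborhood of $\La$ has dimension at least $J$ when $j$ is large. These multiplicities add up to $N$, while the spectral subspace for $[0,\La_N(\Om)+g)$ has dimension at most $N$. Hence equality holds for a small neighborhood of each $\La$, and there is no other spectrum in this interval. Theorem~\ref{t:abs} now gives the result.
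\end{proof}

Together with part (ii), which is proved in Section~\ref{s:grooves}, Theorem~\ref{t:main} also gives the best constants.

\begin{corollary}\label{c:range}
Let $\La=\La_k(\Om)$ be simple, with normalized eigenfunction $\vp$. The possible limits of $(\La_k(\Om_j)-\La)/d_j$ under \eqref{eq:H1} and \eqref{eq:H2} form the interval
\[
\Bigl[\,-\int_\Gamma\sigma\bigl(|\nabla\vp|^2+\La\vp^2\bigr)\,dS,\ \int_\Gamma\sigma\bigl||\nabla\vp|^2-\La\vp^2\bigr|\,dS\,\Bigr].
\]
\end{corollary}

\begin{proof}
The pairs in~\eqref{eq:bounds} form a convex set, on which~\eqref{eq:mainform} is linear. The minimum is attained for $A=-\sigma I$ and $h=\sigma$. The maximum is attained for $A=hI$ and $h=\sigma\operatorname{sign}(|\nabla\vp|^2-\La\vp^2)$.
\end{proof}

\subsection{Validity of Hadamard's Formula}

We first show that the eigenfunctions detect every nonzero $M$.

\begin{lemma}\label{l:span}
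Let $M$ be a bounded field of operators on the tangent planes. If $M\nabla\vp=0$ almost everywhere on $\Gamma$ for every eigenfunction $\vp$, then $M=0$.
\end{lemma}

\begin{proof}
Suppose that $(\lambda-\Delta)e=f$ in $\Om$, with $\lambda\ge1$ and $f$ bounded, and that $\nabla e$ has non-tangential limits and a maximal function in $L^2(\Gamma)$. Integrate the divergence of $(|\nabla e|^2+\lambda e^2)Z-2(Z\cdot\nabla e)\nabla e$ over $\{t<-s\}$ and let $s\to0$. This gives Rellich's identity
\begin{multline*}
\int_\Gamma\bigl(\sigma(|\nabla e|^2+\lambda e^2)-2(Z\cdot\nabla e)\partial_\nu e\bigr)\,dS\\
=\int_\Om\bigl((|\nabla e|^2+\lambda e^2)\dv Z-2DZ\,\nabla e\cdot\nabla e+2fZ\cdot\nabla e\bigr)\,dx .
\end{multline*}
Hence, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:rellich}
\int_\Gamma|\nabla e|^2\,dS\le C\int_\Gamma|\partial_\nu e|^2\,dS+C\int_\Om(|\nabla e|^2+\lambda e^2+f^2)\,dx .
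\end{equation}

Let $\zeta$ be a linear function, and let $u_\lambda$ solve $(\lambda-\Delta)u_\lambda=\lambda\zeta$, $\partial_\nu u_\lambda=0$. By the maximum principle, $u_\lambda$ and $\Delta u_\lambda$ are bounded. The eigenfunction expansion of $u_\lambda$ converges in the graph norm of the Laplacian. Applying~\eqref{eq:rellich} to its tails, we see that the gradients converge in $L^2(\Gamma)$. So $M\nG u_\lambda=0$.

The function $e=u_\lambda-\zeta$ satisfies $(\lambda-\Delta)e=0$, $\partial_\nu e=-\partial_\nu\zeta$ and $\int_\Om(|\nabla e|^2+\lambda e^2)\le\int_\Om|\nabla\zeta|^2$. As $\lambda\to\infty$, its trace therefore tends to zero in $L^2(\Gamma)$, and by~\eqref{eq:rellich} it stays bounded in $H^1(\Gamma)$. Thus $\nG u_\lambda\rightharpoonup\nG\zeta$ and $M\nG\zeta=0$. These vectors span the tangent planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Condition~\eqref{eq:H2} holds by Lemma~\ref{l:stab}, and $d\,h_j=\sigma f_j+O(d^2)$. Consider a subsequence as in the proof of Theorem~\ref{t:main}(i). If $M=0$, Hadamard's formula holds along it. Conversely, if the formula holds, comparison of the traces of the two forms on $X$ gives $\int_\Gamma M\nabla\vp\cdot\nabla\vp\,dS=0$ for all eigenfunctions, because $M\ge0$. Then $M=0$ by Lemma~\ref{l:span}. Every subsequence contains one of this kind. Hence Hadamard's formula holds if and only if $\ell_j^F$ is negligible for every $F\in\mathcal T$, or equivalently, by~\eqref{eq:Bbound}, for every coordinate field.

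For $F$ as in~\eqref{eq:cf} and $\|v\|_j\le1$, integration by parts over $-d<t<f_j(y)$ gives
\[
\ell_j^F(v)=-\int c(y)\,\partial_{y_l}f_j(y)\,v(y,f_j(y))\,dy+O(d^{1/2}\eta_j+d^{3/2}).
\]
Let $\chi_0$ be a fixed cutoff function equal to $1$ near zero. The maps $(p,t)\mapsto(p,t+\chi_0(t)f_j(p))$ take $\Om$ onto $\Om_j$ and are uniformly bi-Lipschitz. By the trace theorem and its converse, the norm of the integral above, as a functional of $v$, is comparable to $\|c\,\partial_{y_l}f_j\|_{H^{-1/2}(\R^{n-1})}$. Since $\|f_j\|_{L^2}=O(d)$, our condition becomes
\[
\|\partial_{y_l}(cf_j)\|_{H^{-1/2}(\R^{n-1})}=o(d^{1/2})\quad\text{for all charts, all $c$ and all $l$}.
\]
By the Fourier transform, this is equivalent to $\|cf_j\|_{H^{1/2}(\R^{n-1})}=o(d^{1/2})$ for all charts and all $c$. A partition of unity completes the proof.
\end{proof}

\subsection{The Case of a Smooth Domain}\label{s:smooth}

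\begin{proof}[Proof of Theorem~\ref{t:smooth}{\rm(i)}]
Since $Y_i$ is tangent to $\Gamma$, we have $\int_\Om\dv(uY_i)\,dx=0$ for all $u\in H^1(\Om)$. Subtract this from~\eqref{eq:W} with $u=v\circ T_j$. Only integrals over subsets of $U_{2d}$ remain, so $\|W_j^i\|_j=O(d^{1/2})$ and $\eps_j=O(d)$. Taking instead $u=v=\zeta\in C_c^\infty(\R^n)$, we get $\ip{W_j^i}\zeta_j=O(|\Om_j\triangle\Om|)=O(\delta_j)$. Thus Lemma~\ref{l:loc} applies to $\delta_j^{-1/2}W_j^i$.

Pass to a subsequence along which, in the sense of measures,
\begin{equation}\label{eq:meas}
\delta_j^{-1}(1_{\Om_j}-1_\Om)\,dx\to\theta,\qquad\delta_j^{-1}\,\nabla W_j^i\cdot\nabla W_j^k\,1_{\Om_j}\,dx\to\mathcal M_{ik}.
\end{equation}
Clearly $\theta$ is supported on $\Gamma$ and $\mathcal M\ge0$. If a smooth field $Y$ vanishes near $\Gamma$, then for large $j$,
\begin{equation}\label{eq:zero}
\int_{\Om_j}\dv(vY)\,dx=0\quad\text{for all }v\in H^1(\Om_j).
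\end{equation}
Hence $\ip{W_j^i}{aW_j^i}_j=0$ for large $j$ if $a$ is smooth and vanishes near $\Gamma$. As $\|W_j^i\|^2_{L^2}=o(\delta_j)$, this gives $\int a\,d\mathcal M_{ii}=0$. So $\mathcal M$ is supported on $\Gamma$ as well.

The eigenfunctions are now smooth up to the boundary, and we extend them linearly to functions in $C_c^\infty(\R^n)$. Near $\Gamma$,
\[
\nabla\vp=\sum_{i=0}^na_i^\vp Y_i,\qquad a_0^\vp=t^{-1}\partial_t\vp,\qquad a_i^\vp=\partial_{x_i}\vp\quad(i\ge1).
\]
The Neumann condition makes $a_0^\vp$ smooth, and $(a_0^\vp,\dots,a_n^\vp)=D\vp$ on $\Gamma$. Cut off these coefficients away from $\Gamma$. By~\eqref{eq:zero}, for $\|v\|_j\le1$,
\[
\begin{aligned}
q_j(\vp,v)&=\int_{\Om_j}\dv(v\nabla\vp)\,dx-\int_{\Om_j\setminus\Om}(\Delta\vp+\La\vp)v\,dx\\
&=\sum_i\ip{W_j^i}{a_i^\vp v}_j+O(\eps_j^{1/2}\eta_j).
\end{aligned}
\]
Lemma~\ref{l:loc} now gives $\|\Psi_j^\vp-\sum_ia_i^\vp W_j^i\|_j=o(\delta_j^{1/2})$. Consequently, $\|\Psi_j^\vp\|_{L^2}^2=o(\delta_j)$ and
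\[
\delta_j^{-1}\ip{\Psi_j^\vp}{\Psi_j^\psi}_j\to\int_\Gamma D\vp\cdot d\mathcal M\,D\psi .
\]
Moreover, $\delta_j^{-1}q_j(\vp,\psi)\to\int_\Gamma(\nabla\vp\cdot\nabla\psi-\La\vp\psi)\,d\theta$. Theorem~\ref{t:abs} applies with $\eps=O(\delta_j)$ and $\rho=o(\delta_j)$, and yields~\eqref{eq:smooth}.
\end{proof}

\section{Sharpness}

\subsection{Grooves: Proof of Theorem~\ref{t:main}(ii)}\label{s:grooves}

Fix the sequence $d_j$. Call a pair $(h,M)$ \emph{attainable} if there are Lipschitz functions $H_j\colon\Gamma\to[-1,1]$ such that, for $\Om_j=\{t<d_jH_j\}$, we have $h_j\to h$ weak-$*$ and~\eqref{eq:M} holds along the whole sequence. These domains satisfy~\eqref{eq:H2} by Lemma~\ref{l:stab}. By the proof of part (i), it is enough to show that $(h,hI-A)$ is attainable whenever~\eqref{eq:bounds} holds.

The bounds for $h_j$ and $B_j$ do not depend on $H_j$, so convergence can be tested on countably many functions and fields. By a diagonal argument, an $L^1(\Gamma)$ limit of attainable pairs is attainable.

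\medskip\noindent
\emph{Reduction to simple pairs.} Take finitely many open sets $Q\subset\Gamma$ with disjoint closures, each of them a ball in a graph chart. On each $Q$, choose coordinates $y$ obtained from the chart by an invertible linear map, and choose numbers
\[
-1=s_{-1}\le s_0\le\dots\le s_{n-1}\le1.
\]
Let $\Pi_i$ be the orthogonal projector onto the span of $\nG y_1,\dots,\nG y_i$, with $\Pi_0=0$. Put
\begin{equation}\label{eq:simple}
h=\sigma s_{n-1},\qquad M=\sigma\sum_{i=1}^{n-1}(s_i-s_{i-1})\Pi_i\quad\text{on }Q,
\end{equation}
and put $h=0$, $M=0$ on the complement $Q_0$ of the closures of the sets $Q$.

Such pairs approximate any given $(h,hI-A)$ in $L^1$. Indeed, let $p$ be a Lebesgue point of $h$, $A$, $\sigma$ and the differential of the chart. By~\eqref{eq:bounds}, we can write the eigenvalues of $A(p)$ as $\sigma(p)s_0\le\dots\le\sigma(p)s_{n-2}$ and put $h(p)=\sigma(p)s_{n-1}$. Choose $y$ so that $\nG y_1(p),\dots,\nG y_{n-1}(p)$ are corresponding orthonormal eigenvectors. Then~\eqref{eq:simple} agrees with the given pair at $p$, so the mean error on small balls about $p$ is small. Vitali's covering theorem gives the claim.

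It remains to attain~\eqref{eq:simple}.

\medskip\noindent
\emph{The domains.} Put $r=d^2$ and $\omega_j(s)=\min\{1,r^{-2}\dist(s,r\mathbf Z)\}$. Let $H_j=0$ outside the sets $Q$, and on $Q$ let
\[
H_j=\min\{1,\,j\dist(p,\partial Q)\}\cdot\min_{1\le l\le n-1}\bigl(s_{l-1}+(s_{n-1}-s_{l-1})\,\omega_j(y_l)\bigr).
\]
Thus thin grooves are cut along the surfaces $y_l\in r\mathbf Z$, down to the level $s_{l-1}$. Since $H_j\to s_{n-1}$ in measure on $Q$, we have $h_j\to h$. Consider the layers
\[
S_j^i=\{(p,t)\in\Om_j:\ p\in Q,\ s_{i-1}<t/d<s_i\},\qquad i=0,\dots,n-1 .
\]
Over any fixed compact subset of $Q$, and for large $j$, they have the following properties:
\begin{enumerate}
\item[(a)] They cover $\Om_j\cap U_d$ up to a null set.
\item[(b)] Membership in $S_j^i$ does not depend on $y_l$ for $l>i$.
\item[(c)] If $l\le i$, then $S_j^i$ does not meet the surfaces $y_l\in r\mathbf Z$.
\item[(d)] $S_j^i$ fills the slab $s_{i-1}<t/d<s_i$ up to a fraction $o(1)$.
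\end{enumerate}

\noindent
\emph{The functional.} By~\eqref{eq:Bbound} and polarization, it suffices to compute $\lim B_j(F,F)$ when $F$ is compactly supported in the union of $Q_0$ and the sets $Q$. The part of $\ell_j^F$ over $Q_0$ is negligible, by the proof of Lemma~\ref{l:full}.

On $S_j^i$, write $F=\Pi_iF+(I-\Pi_i)F$. The second field annihilates $y_1,\dots,y_i$. It is therefore a limit in $\mathcal T$ of sums of coordinate fields~\eqref{eq:cf} with $l>i$ and with supports in $Q$. By (b), the integration by parts in Lemma~\ref{l:full} produces no boundary terms on $S_j^i$. So this field also gives a negligible contribution. Let $G_j=\Pi_iF$ on each $S_j^i$, and $G_j=0$ elsewhere. Then $\ell_j^F(v)$ differs from $\int_{\Om_j}G_j\cdot\nabla v\,dx$ by a negligible functional, and by (d),
\begin{equation}\label{eq:G}
\|G_j\|^2_{L^2(\Om_j)}=d\int_\Gamma MF\cdot F\,dS+o(d).
\end{equation}

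\noindent
\emph{The field $G_j$ is almost a gradient.} Over $Q$ we can write
\[
G_j=\sum_{l=1}^{n-1}g_l(p,t/d)\,\nG y_l,
\]
where $g_l\in L^2(Q\times(s_{l-1},s_{n-1}))$ is independent of $j$ and is extended by zero. Approximate $g_l$ in $L^2$ by a Lipschitz function $\tilde g_l$ with compact support in this set. Then approximate $\sum_l\tilde g_l\,Z\cdot\nG y_l$ in $L^2$ by a Lipschitz function $\beta$ with compact support in $Q\times(-1,1)$. With $\{\cdot\}$ denoting the fractional part, put
\[
z_j=r\sum_l\tilde g_l(p,t/d)\,\{y_l/r\}+d\int_{-1}^{t/d}\beta(p,s)\,ds
\]
in $\Om_j\cap U_d$ over each $Q$, and put $z_j=0$ in the rest of $\Om_j$. By (c), the jumps of this expression lie outside $\Om_j$. Hence $z_j\in H^1(\Om_j)$ for large $j$, and $\|z_j\|_{L^2}=O(d^{3/2})$. Since $r/d=d$, formula~\eqref{eq:coord} gives
\[
\nabla z_j=\sum_l\tilde g_l\nG y_l+\sigma^{-1}\Bigl(\beta-\sum_l\tilde g_l\,Z\cdot\nG y_l\Bigr)\nu+O(d)\quad\text{in }\Om_j\cap U_d .
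\]
Given $\gamma>0$, we can thus choose the approximations so that $\|\nabla z_j-G_j\|_{L^2(\Om_j)}\le\gamma d^{1/2}$ for large $j$. Then $\|w_j^F-z_j\|_j\le(\gamma+o(1))d^{1/2}$, and so
\[
\bigl|\,\|w_j^F\|_j-\|G_j\|_{L^2(\Om_j)}\bigr|\le(2\gamma+o(1))\,d^{1/2}.
\]
As $\gamma$ is arbitrary, \eqref{eq:G} shows that $B_j(F,F)\to\int_\Gamma MF\cdot F\,dS$. \qed

\subsection{Cracks: Proof of Theorem~\ref{t:smooth}(ii)}

Since $D\vp$ is orthogonal to $(0,\nu)$, we may assume that $\mathcal M$ annihilates this vector. The pair $(\theta,\mathcal M)$ is then a weak limit, with bounded total masses, of pairs of the form
\begin{equation}\label{eq:atoms}
\theta=g\,dS,\qquad\mathcal M=\sum_{l=1}^Nm_l\,\alpha_l\otimes\alpha_l\,\boldsymbol\delta_{p_l},\qquad\alpha_l=(1,b_l).
\end{equation}
Here $g$ is smooth, $m_l>0$, the $\boldsymbol\delta_{p_l}$ are unit masses at distinct points of $\Gamma$, and $b_l$ is tangent to $\Gamma$ at $p_l$. To see this, approximate $\mathcal M$ by finitely many atoms, split these into matrices of rank one, and perturb the points and vectors slightly.

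For each pair~\eqref{eq:atoms} we construct domains with $d_j\to0$ and $\eta_j\to0$, for which~\eqref{eq:meas} holds and
\begin{equation}\label{eq:mass}
\eps_j/\delta_j\to|\theta|(\Gamma)+\operatorname{tr}\mathcal M(\Gamma).
\end{equation}
A diagonal argument and the proof of part (i) then give the general case.

Let $\Sigma$ be a closed unit disc of dimension $n-1$, let $[v]$ denote the jump of $v$ across it, and put
\[
c_n=\sup\Bigl\{\Bigl(\int_\Sigma[v]\,dS\Bigr)^2:\ \int_{\R^n\setminus\Sigma}|\nabla v|^2\,dx\le1\Bigr\}.
\]
The Poincar\'e and trace inequalities in the concentric ball of radius $2$, slit along $\Sigma$, show that $0<c_n<\infty$.

Write $\delta=\delta_j$ and $s=\delta^{1/(n+3)}$, and define $r_l$ by $c_ns^2r_l^n=m_l\delta$. Then $r_l=o(s)$ and $\delta=o(s)$. Let $\Sigma_l$ be the closed disc with center $p_l-s\nu(p_l)$, radius $r_l$, and unit normal $N_l$ in the direction of $\nu(p_l)-sb_l$. We take
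\[
\Om_j=\{t<\delta g\}\setminus\bigcup_l\Sigma_l,\qquad d_j=2s .
\]

Let $\|v\|_j\le1$. In the ball of radius $2r_l$ about the center of $\Sigma_l$, use a cutoff function to replace $v$ near $\Sigma_l$ by its mean over the ball. By Poincar\'e's inequality, the resulting function is bounded in $H^1(\{t<\delta g\})$ and differs from $v$ by $O(\max r_l)$ in $L^2$. Hence $\eta_j\to0$.

On $\Sigma_l$ we have $t=-s+O(r_l)$ and $\nabla t=\nu(p_l)+O(r_l)$. Therefore
\[
Y_i\cdot N_l=-s\bigl(\alpha_l^i+o(1)\bigr),\qquad i=0,\dots,n,
\]
where $\alpha_l^i$ are the components of $\alpha_l$. By scaling, $\int_{\Sigma_l}|[v]|\,dS\le Cr_l^{n/2}$. On the outer boundary $t=\delta g$, the normal component of $Y_i$ is $O(\delta)$. The trace of $v$ there is $O(s^{-1/2})$ in $L^2$, because the cracks lie in $t<-s/2$. With the appropriate sign of the jump, the divergence theorem now gives
\begin{equation}\label{eq:Wz}
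\Bigl\|W_j^i-\sum_l\alpha_l^iz_j^l\Bigr\|_j=o(\delta^{1/2}),\qquad\text{where}\quad\ip{z_j^l}v_j=s\int_{\Sigma_l}[v]\,dS .
\end{equation}

After a similarity taking $\Sigma_l$ to $\Sigma$, we see that $\|z_j^l\|_j^2$ equals $s^2r_l^n$ times the supremum of
\[
\Bigl(\int_\Sigma[v]\,dS\Bigr)^2\Big/\int\bigl(|\nabla v|^2+r_l^2v^2\bigr)\,dx
\]
over $H^1$ of the rescaled domain. These domains exhaust $\R^n\setminus\Sigma$, since $r_l=o(s)$. The supremum therefore tends to $c_n$. Indeed, the upper bound follows by weak compactness, after subtracting constants. The lower bound follows because functions with bounded support are dense in energy modulo constants, by Poincar\'e's inequality on large annuli. Thus $\|z_j^l\|_j^2=m_l\delta+o(\delta)$.

Finally, $\ip{z_j^l}\zeta_j=0$ for smooth $\zeta$, so $\|z_j^l\|^2_{L^2}=o(\delta)$ by Lemma~\ref{l:loc}. If $a$ is smooth and vanishes near $p_l$, then $\ip{z_j^l}{az_j^l}_j=0$ for large $j$. Hence $\delta^{-1}|\nabla z_j^l|^2\,dx\to m_l\boldsymbol\delta_{p_l}$, and the mixed products for different $l$ tend to zero. Together with~\eqref{eq:Wz}, this proves~\eqref{eq:meas} and~\eqref{eq:mass} for the pair~\eqref{eq:atoms}. \qed

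\begin{thebibliography}{99}

\bibitem{AC} J.~M. Arrieta and A.~N. Carvalho, \emph{Spectral convergence and nonlinear dynamics of reaction-diffusion equations under perturbations of the domain}, J. Differential Equations 199 (2004), 143--178.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury and G. Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem{BD} V.~I. Burenkov and E.~B. Davies, \emph{Spectral stability of the Neumann Laplacian}, J. Differential Equations 186 (2002), 485--508.

\bibitem{CV} Y. Capdeboscq and M.~S. Vogelius, \emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction}, M2AN Math. Model. Numer. Anal. 37 (2003), 159--173.

\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol.~I, Interscience, 1953.

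\bibitem{FLO} V. Felli, L. Liverani and R. Ognibene, \emph{Quantitative spectral stability for the Neumann Laplacian in domains with small holes}, arXiv:2311.05999.

\bibitem{Henrot} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.

\bibitem{JK} D.~S. Jerison and C.~E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{KT} V. Kozlov and J. Thim, \emph{Hadamard type asymptotics for eigenvalues of the Neumann problem for elliptic operators}, J. Spectr. Theory 6 (2016); arXiv:1310.7967.

\bibitem{KT2} V. Kozlov and J. Thim, \emph{Hadamard asymptotics for eigenvalues of the Dirichlet Laplacian}, arXiv:1809.08580.

\bibitem{LMS} A. Lemenant, E. Milakis and L.~V. Spinolo, \emph{Spectral stability estimates for the Dirichlet and Neumann Laplacian in rough domains}, J. Funct. Anal. 264 (2013); arXiv:1209.3581.

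\bibitem{Tartar} L. Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.

\bibitem{Thim} J. Thim, \emph{Asymptotics of Hadamard type for eigenvalues of the Neumann problem on $C^1$-domains for elliptic operators}, Anal. PDE 8 (2015); arXiv:1412.5964.

\bibitem{V} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

\end{thebibliography}

\end{document}
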